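\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{nota}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Jap}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We prove a dissipation estimate for the weighted Fisher information of solutions to the space-homogeneous Landau equation with very soft potentials, the Coulomb potential included. Its constants depend on neither the entropy nor the energy. As a consequence, every finite nonnegative measure whose support has at least two points is the initial value of a global classical solution, smooth in the velocity for positive times. If the measure has a moment of order $s\ge0$ and is not carried by a line, the Fisher information with weight $\Jap v^{s+\gamma}$ is $O(1/t)$ near $t=0$. In particular, a moment of order $-\gamma$ makes the usual Fisher information finite at positive times. We show that this order and the rate $1/t$ are both optimal.
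\end{abstract}

\title{Weighted Fisher information and measure initial data for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We consider the space-homogeneous Landau equation
\begin{equation}\label{eq:landau}
\partial_tf=q(f),\qquad q(f)(v)=\partial_{v_i}\int_{\R^3}|v-w|^\gamma a_{ij}(v-w)(\partial_{v_j}-\partial_{w_j})[f(v)f(w)]\dd w,
\end{equation}
where $a(z)=|z|^2I-z\otimes z$. Throughout, $\gamma\in[-3,-2)$. These are the very soft potentials, and $\gamma=-3$ is the Coulomb potential. We ask which initial data give rise to a global classical solution, and how fast that solution becomes regular.

\begin{defn}[Weighted Fisher information and moments]
For $f:\R^3\to\R_{\ge0}$ and $k,s\in\R$,
\[
i_k(f):=\int_{\R^3}\Jap v^kf\,|\nabla\log f|^2\dd v,\qquad M_s(f):=\int_{\R^3}\Jap v^sf\dd v.
\]
The usual Fisher information is $i(f)=i_0(f)$.
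\end{defn}

Guillen and Silvestre \cite{GS} discovered that $i(f)$ is nonincreasing, and deduced that smooth solutions do not blow up. Ji \cite{Ji} bounded $-\partial_ti(f)$ from below by $\int\Jap v^{\gamma-2}f|\nabla^2\log f|^2$, up to lower order terms. This gave $i(f(t))\le C(1+1/t)$ and global smooth solutions for $f_0\in L^1_{2-\gamma}\cap L\log L$. For the Coulomb potential, Xu \cite{Xu} recently proved the a priori estimate $i_{-1}(f(t))\le C(1+1/t)$, and an $L^\infty$ bound at positive times, with constants depending on the mass, energy and entropy.

In this paper we dispense with the entropy and with all moments. Only the part of the solution lying in a fixed ball is used to produce diffusion. Fix a smooth radial function $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$. For a probability density $f$ with $\int\chi f>0$, set
\[
u:=\frac{\int\chi f\,v\dd v}{\int\chi f\dd v},\qquad \Sigma:=\int\chi f\,(v-u)\otimes(v-u)\dd v,\qquad \bar A(v):=\int\chi(w)f(w)\,a(v-w)\dd w,
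\]
and let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the eigenvalues of $\Sigma$. These definitions make sense for measures. Then $\sigma_1=0$ means that $\chi f$ is a Dirac mass, and $\sigma_2=0$ means that it is carried by a line. We also set
\[
p(f):=\sup_{v\in\R^3}\ \Jap v^{-2}\int_{|v-w|\le2}|v-w|^{\gamma+2}f(w)\dd w .
\]
The a priori estimates are stated for \emph{regular} solutions, which are smooth with Gaussian bounds from above and below (Definition \ref{def:regular}). We write $\Pi_y$ for the orthogonal projection onto $y^\perp$. The main estimate is the following.

\begin{thm}\label{thm:dissipation}
For each $k\in\R$ there are positive constants $\ell,c,C$, depending only on $\gamma$ and $k$, with the following property. Let $f$ be a regular solution of mass one, and let $\omega(t,v)=(\ell^2+|v-u(t)|^2)^{k/2}$. At every time $t>0$ at which $\int\chi f\ge\frac12$,
\begin{equation}\label{eq:main}
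-\partial_t\int\omega f|\nabla\log f|^2\dd v\ \ge\ c\,(K_k+G_k)-C\,(1+p(f))\,\big(i_k(f)+M_k(f)\big),
\end{equation}
where, with $H=\nabla^2\log f(v)$,
\begin{align*}
K_k&:=\int\Jap v^{k+\gamma}f\,\tr(H\bar AH)\dd v,\\
G_k&:=\iint\Jap v^kf(v)f(w)\,|v-w|^{\gamma+2}\min_{\lambda\in\R}|\Pi_{v-w}(H-\lambda I)|^2\dd w\dd v.
\end{align*}
If $k=0$, the term $p(f)$ can be omitted.
\end{thm}

The normalization is harmless. If $f$ solves \eqref{eq:landau}, then so does
\begin{equation}\label{eq:scaling}
mR^3f(mR^{-\gamma}t,Rv),\qquad m,R>0.
\end{equation}

\begin{remark}\label{rem:entropy}
Suppose, as in \cite{Ji}, that the mass is given and that the energy and entropy are bounded. After a rescaling, $\int\chi f\ge\frac34$. Moreover $\sigma_2$ is bounded below, since a set of small measure carries little mass. By \eqref{eq:barA} below, Theorem \ref{thm:dissipation} with $k=0$ then gives
\begin{equation}\label{eq:unweighted}
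-\partial_ti(f)\ge c\int f\big(\Jap v^\gamma|H|^2+\Jap v^{\gamma+2}|\Pi_vH|^2\big)\dd v-C(1+i(f)).
\end{equation}
This improves the weight $\Jap v^{\gamma-2}$ of \cite{Ji} to $\Jap v^\gamma$.
\end{remark}

From Theorem \ref{thm:dissipation} we obtain the following rates.

\begin{thm}\label{thm:decay}
Let $f$ be a regular solution of mass one with $\int\chi f_0\ge\frac34$ and $\sigma_1(f_0)\ge\sigma_0>0$. Let $s\ge0$ and $0<t\le T$.
\begin{enumerate}[\rm(a)]
\item We have $i_{s+\gamma}(f(t))\le Ct^{-3}$.
\item If also $\sigma_2(f_0)\ge\sigma_0$, then $i_{s+\gamma}(f(t))\le Ct^{-1}$.
\item If $\gamma=-3$ and $k<-1$, then $i_k(f(t))\le Ct^{-1}$.
\end{enumerate}
In {\rm(a)} and {\rm(b)}, $C$ depends only on $\gamma,\sigma_0,T,s$ and an upper bound for $M_s(f_0)$. In {\rm(c)} it depends only on $\sigma_0,T,k$.
\end{thm}

Take $s=-\gamma$ in (b) and use the monotonicity of $i(f)$. This gives $i(f(t))\le C(1+1/t)$ for all $t>0$, with a moment of order $-\gamma$ in place of $2-\gamma$, and without entropy. The case $\gamma=-3$, $s=2$ of (b) is the bound on $i_{-1}$ in \cite{Xu}, again without entropy. The case $s=0$ needs no moment at all, and leads to the existence theorem.

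\begin{thm}\label{thm:existence}
Let $\mu_0$ be a finite nonnegative Borel measure on $\R^3$ whose support has at least two points. There is a solution $f:(0,\infty)\times\R^3\to(0,\infty)$ of \eqref{eq:landau} such that $\nabla_v^jf$ and $\partial_t\nabla_v^jf$ are continuous for every $j\ge0$, and
\[
\lim_{t\to0}\int f(t)\varphi\dd v=\int\varphi\dd\mu_0\qquad\text{for every bounded continuous }\varphi.
\]
It conserves the mass. It conserves the momentum if $M_1(\mu_0)<\infty$, and the energy if $M_2(\mu_0)<\infty$. With constants depending on $\mu_0$, it satisfies {\rm(c)} of Theorem \ref{thm:decay}, it satisfies {\rm(a)} whenever $M_s(\mu_0)<\infty$, and it satisfies {\rm(b)} if in addition $\mu_0$ is not carried by a line.
\end{thm}

Dirac masses have to be excluded, since no density has the mass, momentum and energy of a Dirac mass. The rate and the weights are also sharp.

\begin{prop}\label{prop:sharp}
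The solutions constructed in Theorem \ref{thm:existence} have the following properties.
\begin{enumerate}[\rm(i)]
\item If the support of $\mu_0$ is finite, then for every $k$ there is $c>0$ such that $i_k(f(t))\ge c/t$ for small $t$.
\item For every $s>2$ there is a smooth bounded radial $f_0$, with $M_{s'}(f_0)<\infty$ for all $s'<s$, such that $i_{s+\gamma}(f(t))=\infty$ for all $t>0$.
\end{enumerate}
\end{prop}

With $s=-\gamma$, part (ii) shows that no moment of order less than $-\gamma$ forces the Fisher information to become finite, even when the entropy is finite. It follows that the weight $\Jap v^\gamma$ in \eqref{eq:unweighted} cannot be replaced by a higher power. Otherwise the argument of Section \ref{sec:apriori} would bound $i(f(t))$ using a moment of lower order.

Global weak solutions with finite mass, energy and entropy go back to Villani \cite{V}. For the Coulomb potential, global smooth solutions were obtained for weighted $L^{3/2}$ data in \cite{GGL}, and for data in $L^1_{18}\cap L\log L$ in \cite{DGGL}. The passage from the estimates of \cite{Xu} to an existence theorem is not carried out there. Smoothing for measure data other than a Dirac mass was proved by Fournier and Heydecker \cite{FH} for the Landau equation with hard potentials. For the Boltzmann equation with Maxwell molecules it was conjectured by Villani and proved by Morimoto and Yang \cite{MY}; see \cite{MWY} for infinite energy. We are not aware of an earlier result of this kind for very soft potentials.

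Our proof builds on the lifting and the $\Gamma_2$ inequality of \cite{GS}, and on the idea in \cite{Ji} of turning the dissipation into an ODE. Weighted versions of the lifted identity appear in \cite{FW,Xu}. The separation of nearby and distant pairs, and the comparison with a weight that is constant on collision spheres, are used in \cite{Xu}. There the error caused by the weight is absorbed using the energy, and the ellipticity given by the entropy. We instead center the weight at $u(t)$ and use a cancellation, after which the worst error is controlled by a part of the dissipation that never degenerates. For Coulomb data near a line, the missing direction is recovered from the positive definiteness of the kernel (Lemma \ref{lem:coulomb}). A different inequality with a similar purpose is proved in \cite{Xu} for the entropy dissipation.

We do not prove uniqueness, and we do not claim that the exponent $3$ in (a) is optimal. We obtain only one continuous time derivative. Our pointwise bounds are local in $v$, so they do not contain the global $L^\infty$ bound of \cite{Xu}.

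\begin{nota}
We write $\Jap v=\sqrt{1+|v|^2}$, $z=v-w$, $n=z/|z|$ and $\beta=-\gamma-2\in(0,1]$. A star means evaluation at $w$. We set $\xi=\nabla\log f(v)$, $\eta=\xi-\xi_*$ and $H=\nabla^2\log f(v)$. Matrices carry the Frobenius norm, so $\tr(Ha(z)H)=|z|^2|\Pi_zH|^2$. We abbreviate $p=p(f(t))$.
\end{nota}

\section{Preliminaries}
\subsection{Lifting}
Following \cite{GS}, let $F(v,w)=f(v)f(w)$ and, for $j=1,2,3$,
\[
b_j=e_j\times z,\qquad L_j=b_j\cdot(\nabla_v-\nabla_w),\qquad Q(F)=|z|^\gamma\sum_jL_j^2F .
\]
Then $a(z)=\sum_jb_j\otimes b_j$ and $q(f)=\int Q(F)\dd w$. The fields $L_j$ generate rotations of the \emph{collision spheres}, on which $v+w$ and $|z|$ are constant. We put
\[
S_j=L_j\log F=b_j\cdot\eta,\qquad\text{so that}\qquad S=z\times\eta.
\]

\subsection{The dissipation of a weighted Fisher information}
Let $x=(v,w)$, and regard $P=(\xi,\xi_*)\in\R^6$ as an independent variable. A function of $(x,P)$ that is integrated against $F$ is always evaluated at $P=\nabla\log F$. For $g(x,P)$ quadratic in $P$, define $J_g(F)=\iint Fg$. For a vector field $X$ on $\R^6$, define
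\[
\hat Xg=X\cdot\nabla_xg-\nabla_x(X\cdot P)\cdot\nabla_Pg,
\]
which is again quadratic in $P$. The next lemma is a weighted form of the computation in \cite{GS}; compare \cite[Lemma 2.1]{Xu}.

\begin{lemma}\label{lem:identity}
Let $X=\phi(|z|)L_j$. Then
\begin{align}
\iint F\,\hat Xg&=-\iint F\,\big(g\,X\log F+\nabla_Pg\cdot\nabla(X\log F)\big),\label{eq:first}\\
\Jap{J_g'(F),X^2F}&=-2\iint F\,g\big(x,\nabla(X\log F)\big)+\iint F\,\hat X^2g.\label{eq:second}
\end{align}
These identities hold with the integrals taken over any single collision sphere.
\end{lemma}
\begin{proof}
The chain rule gives $X[g(x,\nabla\log F)]=\hat Xg+\nabla_Pg\cdot\nabla(X\log F)$. Since $X(Fg)$ has integral zero on each sphere, \eqref{eq:first} follows. The first two variations of $J_g$ are
\[
\Jap{J_g'(F),\psi F}=\iint F(\psi g+\nabla_Pg\cdot\nabla\psi),\qquad J_g''(F)[\psi F,\psi F]=2\iint Fg(x,\nabla\psi).
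\]
So \eqref{eq:first} says that $\Jap{J'_g(F),XF}=-J_{\hat Xg}(F)$ for every positive $F$. Differentiate this identity in the direction $XF$, and then apply it to $\hat Xg$. The result is \eqref{eq:second}.
\end{proof}

For a time independent weight $\omega(v)$ and $g=\omega|\xi|^2$, the formula $q(f)=\int Q(F)\dd w$ gives
\begin{equation}\label{eq:lift}
\partial_t\int\omega f|\xi|^2=\iint\big(2\omega\,\xi\cdot\nabla_vQ(F)-\omega|\xi|^2Q(F)\big)=\Jap{J_g'(F),Q(F)} .
\end{equation}

\subsection{The Bakry--\'Emery inequality}
\begin{thm}[\cite{GS}; see also {\cite[Section 2.3]{Ji}}]\label{thm:BE}
Let $\Omega_j=(e_j\times n)\cdot\nabla_n$. Every smooth positive even function $h$ on $S^2$ satisfies
\[
\sum_{i,j}\int_{S^2}h\,(\Omega_i\Omega_j\log h)^2\ge\frac{19}4\sum_j\int_{S^2}h\,(\Omega_j\log h)^2 .
\]
\end{thm}
On a collision sphere, $F$ is even and $L_j=2\Omega_j$. Also, $|\nabla\psi|^2\ge\frac1{2|z|^2}\sum_i|L_i\psi|^2$ for any function $\psi$ on $\R^6$. So, for any weight $\omega_0\ge0$ that is constant on collision spheres and any $\phi=\phi(|z|)$,
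\begin{equation}\label{eq:BE}
\sum_j\iint\omega_0F\,|\nabla(\phi S_j)|^2\ge\frac{19}2\iint\omega_0F\,\frac{\phi^2}{|z|^2}|S|^2 .
\end{equation}
In expressions such as $\nabla(\phi S_j)$, we regard $S_j=L_j\log F$ as a function of $(v,w)$.

\subsection{Known results and regular solutions}
Equation \eqref{eq:landau} can be written as
\begin{equation}\label{eq:parabolic}
\partial_tf=\dv(A\nabla f-bf)=A:\nabla^2f+\bar cf.
\end{equation}
Here $A=(|z|^\gamma a)*f$ and $b=-2(|z|^\gamma z)*f$. Moreover $\bar c=2(\gamma+3)|z|^\gamma*f$ if $\gamma>-3$, and $\bar c=8\pi f$ if $\gamma=-3$.

\begin{thm}[{\cite[Theorem 1.2 and Section 2]{GS}}]\label{thm:GS}
Let $f_0\ge0$ be a nonzero Schwartz function bounded by a Maxwellian. Then \eqref{eq:landau} has a unique global classical solution. For $0<\tau<T$, it is continuous and bounded by a Maxwellian on $[0,T]\times\R^3$, and it is positive and smooth with bounded derivatives on $[\tau,T]\times\R^3$. It conserves mass, momentum and energy, and $i(f)$ is nonincreasing.
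\end{thm}

\begin{defn}\label{def:regular}
A solution as in Theorem \ref{thm:GS} is \emph{regular} if, for some $\alpha>0$, the function $e^{\alpha|v|^2}f$ is bounded above and below by positive constants on each strip $[0,T]\times\R^3$.
\end{defn}

It is enough to have these two bounds at $t=0$. Indeed, $Av\cdot v=\int f_*|z|^\gamma|z\times w|^2\dd w$ is bounded on $[0,T]\times\R^3$, and so are $A$ and $\bar c$. Hence $e^{\pm Ct-\alpha|v|^2}$ are barriers for \eqref{eq:parabolic}.

For a regular solution and $t>0$, interpolation on unit balls shows that each derivative of $\log f$ is $O(e^{\nu|v|^2})$ for every $\nu>0$. Near the diagonal we have $S=O(|z|^2)$, $Q(F)=O(|z|^{\gamma+2})$ and $\nabla Q(F)=O(|z|^{\gamma+1})$. These bounds justify \eqref{eq:lift} and the integrations below.

\begin{lemma}\label{lem:moments}
Let $f$ be a regular solution of mass one. Let $W>0$ and $\varphi\in C^2$ have at most polynomial growth, with
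\[
|\nabla\log W|\le C_0,\qquad \Jap v|\nabla\varphi|+\Jap v^2|\nabla^2\varphi|\le C_0W.
\]
Then $|\partial_t\int f\varphi|\le C(1+p)\int fW$, where $C$ depends only on $C_0$.
\end{lemma}
\begin{proof}
The weak form of the equation is
\begin{equation}\label{eq:weak}
\partial_t\int f\varphi=\iint F\,|z|^\gamma\big(a(z):\nabla^2\varphi-2z\cdot(\nabla\varphi-\nabla\varphi_*)\big).
\end{equation}
The factor multiplying $F$ is bounded by $C|z|^{\gamma+2}\Jap v^{-2}W$ if $|z|\le2$, and by $C(W+W_*)$ if $|z|\ge2$.
\end{proof}

\section{A priori estimates for the weighted Fisher information}\label{sec:apriori}
We first derive Theorem \ref{thm:decay} from Theorem \ref{thm:dissipation}, and prove the latter afterwards. In this section $f$ is a regular solution of mass one.

Suppose that $\int\chi f\ge\frac12$, and let $e$ be a unit eigenvector of $\Sigma$ for $\sigma_1$. Since $a$ is quadratic,
\begin{equation}\label{eq:barA}
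\bar A(v)=\Big(\int\chi f\Big)a(v-u)+(\tr\Sigma)I-\Sigma\ \ge\ \tfrac12a(v-u)+\sigma_1\Pi_e+\sigma_2\,e\otimes e .
\end{equation}
We write $i_k^\perp=\int\Jap v^kf|\Pi_e\xi|^2$.

\begin{lemma}\label{lem:p}
For any unit vector $e$ we have $p\le C(1+i_\gamma^\perp)^{\beta/2}$. In particular, $p\le C(1+i_\gamma)^{\beta/2}$.
\end{lemma}
\begin{proof}
In two dimensions, $\dv(y/|y|)=1/|y|$. Fix $v$, let $\zeta(w)=\chi(z/2)$, and integrate by parts in the planes orthogonal to $e$:
\[
\int_{|z|\le2}\frac{f_*}{|z|}\dd w\le\int\frac{\zeta f_*}{|\Pi_ez|}\dd w\le\int|\Pi_e\nabla(\zeta f)|\le C\Jap v^{3/2}(1+i_\gamma^\perp)^{1/2}.
\]
By H\"older's inequality, $\int_{|z|\le2}f_*|z|^{-\beta}\dd w$ is at most the left side to the power $\beta$.
\end{proof}

The next lemma gives an averaged ellipticity for the Coulomb potential, with no assumption on the shape of $f$.

\begin{lemma}\label{lem:coulomb}
Let $\gamma=-3$, and let $\underline A(v)$ be the smallest eigenvalue of $A(v)$. There is an absolute constant $C$ such that
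\[
\int_{B_R}\frac{f}{\underline A}\dd v\le CR\qquad\text{for all }R>0 .
\]
\end{lemma}
\begin{proof}
The kernel of $A$ is $\Pi_z/|z|=\nabla^2|z|$, whose Fourier transform at the frequency $y$ is $8\pi\,y\otimes y/|y|^4$. So for a bounded vector field $V$ with compact support,
\[
8\pi\|\Delta^{-1}\dv(fV)\|_{L^2}^2=\iint F\,\frac{\Pi_zV\cdot\Pi_zV_*}{|z|}\le\int f\,AV\cdot V.
\]
Take $\varphi=v_j\chi(v/R)$. Then $\nabla\varphi=e_j$ on $B_R$ and $\|\Delta\varphi\|_{L^2}^2=CR$. If $V$ is supported in $B_R$, we get
\[
\Big(\int fV_j\Big)^2=\Big(\int fV\cdot\nabla\varphi\Big)^2\le CR\int f\,AV\cdot V .
\]
Let $\epsilon(v)$ be a measurable unit eigenvector for $\underline A(v)$, with its sign chosen so that $\epsilon_j\ge0$. Take $V=1_{B_R}\epsilon/\underline A$. The number $Z=\int_{B_R}f/\underline A$ is finite because $f>0$, and we obtain $\int_{B_R}f|\epsilon_j|/\underline A\le C(RZ)^{1/2}$. Summing over $j$ gives $Z\le C(RZ)^{1/2}$.
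\end{proof}

\begin{prop}\label{prop:coercive}
Suppose that $\int\chi f\ge\frac12$ and $\sigma_1\ge\sigma_0/2$, and let $D_k=1+K_k+G_k$. Then
\begin{equation}\label{eq:coercive}
i_k^\perp\le CD_k^{1/2},\qquad i_k\le C(D_k/\sigma_2)^{1/2},\qquad i_k\le CD_k^{3/4},
\end{equation}
where $C$ depends only on $\gamma,k,\sigma_0$ and an upper bound for $M_{k-\gamma}(f)$. If $\gamma=-3$ and $k<-1$, then
\begin{equation}\label{eq:coerciveC}
i_k\le CD_k^{1/2},
\end{equation}
where $C$ depends only on $k$ and $\sigma_0$.
\end{prop}
\begin{proof}
For $\Pi=I$ or $\Pi=\Pi_e$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int\Jap v^kf|\Pi\xi|^2=-\int\Jap v^kf\tr(\Pi H)+\int f\tr(\Pi\nabla^2\Jap v^k)\le C\int\Jap v^kf|\Pi H|+CM_k .
\end{equation}
By \eqref{eq:barA}, $\tr(H\bar AH)$ dominates both $\sigma_1|\Pi_eH|^2$ and $\sigma_2|H|^2$. Since $\sigma_2$ is bounded above, the Cauchy--Schwarz inequality yields the first two bounds in \eqref{eq:coercive}. Next, using $|\nabla\chi|^2\le C\chi$,
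\[
1\le2\int\chi f=-\int\Pi_e(v-u)\cdot\nabla(\chi f)\le C(\sigma_2+\sigma_3)^{1/2}(1+i_k^\perp)^{1/2}.
\]
Thus $1/\sigma_2\le CD_k^{1/2}$, and the third bound follows from the second.

Now let $\gamma=-3$ and $k<-1$. Let $h_1\le h_2\le h_3$ be the eigenvalues of $H$, and let $d=h_3-h_1$. We claim that there is a unit vector $y$, depending only on $H$, such that
\begin{equation}\label{eq:linalg}
|\Pi_n(H-\lambda I)|^2\ge\frac{d^2}{16}|\Pi_ny|^2\qquad\text{for all }n\in S^2,\ \lambda\in\R .
\end{equation}
Replacing $H$ by $-H$ if necessary, assume $h_3-h_2\ge d/2$, and let $y$ be the eigenvector for $h_3$. In an eigenbasis, the left side of \eqref{eq:linalg} is $\sum_i(h_i-\lambda)^2(1-n_i^2)$. If $|h_3-\lambda|\ge d/4$, the third term suffices. Otherwise $|h_1-\lambda|$ and $|h_2-\lambda|$ are at least $d/4$, and we use $2-n_1^2-n_2^2\ge1$. This proves the claim.

Integrating \eqref{eq:linalg} against $f_*/|z|$ gives $\int\Jap v^kf\underline A\,d^2\le16G_k$. Lemma \ref{lem:coulomb}, summed over dyadic shells, gives $\int\Jap v^kf/\underline A\le C$, because $k<-1$. Hence
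\[
\int\Jap v^kf\,d\le CG_k^{1/2}.
\]
Put $e'=e$ if $|v|\le4$, and $e'=v-u$ otherwise. By \eqref{eq:barA}, $\tr(H\bar AH)\ge c\Jap v^2|\Pi_{e'}H|^2$. Therefore
\[
\int\Jap v^kf|\Pi_{e'}H|\le C(M_{k+1}K_k)^{1/2}\le CK_k^{1/2}.
\]
Finally $|H|\le C(d+|\Pi_{e'}H|)$, because $|H-h_1I|\le Cd$. So \eqref{eq:coerciveC} follows from \eqref{eq:ibp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $Y_k=1+\int\omega f|\xi|^2$, with $\omega$ as in Theorem \ref{thm:dissipation}. Since $|u|\le2$, $Y_k$ is comparable to $1+i_k$. As long as $\int\chi f\ge\frac12$ and $M_k$ is bounded,
\begin{equation}\label{eq:Y}
Y_k'+cD_k\le C(1+p)Y_k .
\end{equation}
We use the elementary fact that, for $\rho>1$, the inequality $Y'\le-cY^\rho+C$ implies $Y(t)\le C't^{-1/(\rho-1)}$ for $t\le1$, whatever the initial value is.

\smallskip\noindent\textbf{Step 1: Short times.}
Let $t_*\in(0,1]$ be maximal such that on $[0,t_*]$ we have $\int\chi f\ge\frac23$, $\sigma_1\ge\sigma_0/2$ and, in case (b), $\sigma_2\ge\sigma_0/2$. Take $k=\gamma$, so that $M_{k-\gamma}=1$. We claim that
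\begin{equation}\label{eq:intp}
\int_0^t(1+p)\le Ct^\kappa\qquad\text{for }t\le t_*,
\end{equation}
where $\kappa=\frac12$ in case (b) or if $\gamma=-3$, and $\kappa=\gamma+3$ otherwise.

In case (b), or if $\gamma=-3$, Proposition \ref{prop:coercive} gives $Y_\gamma\le CD_\gamma^{1/2}$, and Lemma \ref{lem:p} gives $1+p\le CY_\gamma^{1/2}$. By \eqref{eq:Y}, $Y_\gamma'\le-cY_\gamma^2+C$. So $Y_\gamma\le C/t$ and $1+p\le Ct^{-1/2}$.

In the remaining case $\beta<1$. The same two results give $Y_\gamma\le CD_\gamma^{3/4}$ and $1+p\le CD_\gamma^{\beta/4}$. The right side of \eqref{eq:Y} is thus at most $CD_\gamma^{(3+\beta)/4}$, and Young's inequality gives $Y_\gamma'+cD_\gamma\le C$. It follows first that $Y_\gamma\le Ct^{-3}$, and then that $\int_{t/2}^tD_\gamma\le Ct^{-3}$. By H\"older's inequality,
\[
\int_{t/2}^t(1+p)\le Ct^{1-\beta/4}\,t^{-3\beta/4}=Ct^{\gamma+3}.
\]
Summing over dyadic intervals proves \eqref{eq:intp}.

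By Lemma \ref{lem:moments} and \eqref{eq:intp}, the quantities $\int\chi f$, $u$ and $\Sigma$ change by at most $Ct^\kappa$ on $[0,t]$. Therefore $t_*\ge t_0$ for some $t_0>0$ depending only on $\gamma$ and $\sigma_0$. In particular $i_\gamma(f(t_0))\le C$.

\smallskip\noindent\textbf{Step 2: Long times.}
For $R\ge2$, consider the solution $f_R(t,v)=R^3f(t_0+R^{-\gamma}t,Rv)$. It satisfies $\int\chi f_R(0)\ge\frac23$ and
\[
i_\gamma(f_R(0))=R^2\int\Jap{v/R}^\gamma f(t_0)|\nabla\log f(t_0)|^2\le CR^{2-\gamma}.
\]
In this step, $Y_\gamma$ and $p$ refer to $f_R$. Then $Y_\gamma(0)\le N:=C_1R^{2-\gamma}$, with $C_1$ independent of $R$. As long as $\int\chi f_R\ge\frac12$ and $Y_\gamma\le2N$, Lemmas \ref{lem:moments} and \ref{lem:p} and \eqref{eq:Y} give
\[
Y_\gamma'\le CN^{\beta/2}Y_\gamma,\qquad\Big|\partial_t\int\chi f_R\Big|\le CN^{\beta/2}.
\]
These constants depend only on $\gamma$, because Theorem \ref{thm:dissipation} requires no lower bound on $\Sigma$. Both conditions therefore persist for a time $cN^{-\beta/2}$. In the original variables, this time is
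\[
cR^{-\gamma}N^{-\beta/2}=c'R^{2-\beta-\beta^2/2}\ge c'R^{1/2}.
\]
Fix $R$ with $c'R^{1/2}\ge T$. Undoing the scaling and applying Lemma \ref{lem:p} to $f$, we conclude that
\begin{equation}\label{eq:long}
i_\gamma(f(t))+p(f(t))\le C\qquad\text{for }t_0\le t\le T.
\end{equation}

\smallskip\noindent\textbf{Step 3: Other weights.}
By \eqref{eq:intp} and \eqref{eq:long}, $\int_0^T(1+p)\le C$. Lemma \ref{lem:moments} with $\varphi=W=\Jap v^s$ then bounds $M_s(f(t))$ on $[0,T]$. Let $k=s+\gamma$ in cases (a) and (b), and let $k<-1$ in case (c). On $(0,t_0]$, Proposition \ref{prop:coercive} gives $D_k\ge cY_k^\rho$, with $\rho=\frac43$ in case (a) and $\rho=2$ in the other two. By \eqref{eq:Y}, the function
\[
\tilde Y=Y_k\exp\Big(-C\int_0^t(1+p)\Big),
\]
which is comparable to $Y_k$, satisfies $\tilde Y'\le-c\tilde Y^\rho$. This proves the theorem for $t\le t_0$. For $t_0\le t\le T$, apply \eqref{eq:Y} and Gr\"onwall's inequality to the solution $f_R$ of Step 2, for which $p$ is bounded and $\int\chi f_R\ge\frac12$.
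\end{proof}

We turn to Theorem \ref{thm:dissipation}. Fix a time at which $\int\chi f\ge\frac12$, and freeze $u$ at that time. The parameter $\ell\ge1$ will be chosen at the end. Until then, all constants depend only on $\gamma$ and $k$, and not on $\ell$. Set
\[
y=v-u,\qquad\eps=(\ell^2+|y|^2)^{-1/2},\qquad\omega=\eps^{-k},\qquad\omega_0=\omega\big(\tfrac{v+w}2\big).
\]
Then
\begin{equation}\label{eq:weight}
\nabla\omega=k\eps^2\omega\,y,\qquad|\nabla^m\omega|\le C_m\eps^m\omega,\qquad\eps\le\min\big(\ell^{-1},C\Jap v^{-1}\big).
\end{equation}
If $|z|\le2$, the values of $\omega$ on the segment $[v,w]$ are comparable, and so are those of $\eps$. Moreover $|\omega-\omega_0|+|\omega_*-\omega_0|\le C\eps|z|\omega_0$ there.

Choose smooth functions $\theta,\tilde\theta\ge0$ of $|z|$ with $\theta^2+\tilde\theta^2=1$, such that $\theta=1$ for $|z|\le1$ and $\theta=0$ for $|z|\ge2$. Put $\phi=|z|^{\gamma/2}\theta$ and $\tilde\phi=|z|^{\gamma/2}\tilde\theta$. Since $\gamma^2\le9$,
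\begin{equation}\label{eq:phi}
4(\phi')^2\le10\,\phi^2|z|^{-2}+C\,1_{\{1\le|z|\le2\}} .
\end{equation}
Split $Q=\phi^2\sum_jL_j^2+\tilde\phi^2\sum_jL_j^2$, and let $T_{\rm near}$ and $T_{\rm far}$ be the corresponding parts of \eqref{eq:lift}. Define
\begin{gather*}
\cN=\sum_j\iint\omega_0F|\nabla(\phi S_j)|^2,\qquad\cR=\iint\omega_0F\frac{\phi^2}{|z|^2}|S|^2,\qquad\cF=\iint\omega F\tilde\phi^2|z|^2|\Pi_zH|^2,\\
\cI=\int\omega f(1+|\xi|^2),\qquad\cE=\cI+\iint_{|z|\le2}\eps^2\omega F|z|^{\gamma+2}|P|^2 .
\end{gather*}
By \eqref{eq:BE}, and by symmetry in $v$ and $w$,
\begin{equation}\label{eq:RE}
\cR\le\tfrac2{19}\cN,\qquad\cE\le C(1+p)\cI .
\end{equation}
Let $K_\omega$ and $G_\omega$ denote $K_k$ and $G_k$ with $\omega$ in place of $\Jap v^k$.

\begin{lemma}\label{lem:hessian}
With $\lambda_0=z\cdot\eta/|z|^2$, we have
\begin{equation}\label{eq:hessian}
\iint\omega F\phi^2|z|^2|\Pi_z(H-\lambda_0I)|^2\le C(\cN+\cI).
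\end{equation}
Moreover, $K_\omega+G_\omega\le C(\cN+\cF+\cI)$.
\end{lemma}
\begin{proof}
We have $\nabla_vS_j=Hb_j+\eta\times e_j$ and $\eta=\lambda_0z+\Pi_z\eta$. Since $z\times e_j=-b_j$,
\[
\nabla_v(\phi S_j)=\phi\,(H-\lambda_0I)b_j+\phi\,(\Pi_z\eta)\times e_j+\phi'S_j\,n .
\]
Now $|\Pi_z\eta|=|S|/|z|$, so \eqref{eq:hessian} follows from \eqref{eq:phi} and \eqref{eq:RE}. The bound on $G_\omega$ follows because $|z|^\gamma=\phi^2+\tilde\phi^2$.

Since $\theta\le C\phi$ and $|z||\lambda_0|\le|\eta|$, \eqref{eq:hessian} also gives $\iint\omega F\theta^2|z|^2|\Pi_zH|^2\le C(\cN+\cI)$. This bounds $K_\omega$, because $\Jap v^\gamma\chi(w)\le C\min(1,|z|^\gamma)\le C(\theta^2+\tilde\phi^2)$.
\end{proof}

\begin{lemma}\label{lem:far}
We have $T_{\rm far}\le-\cF+C\cI$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:second} with $g=\omega|\xi|^2$ and $X_j=\tilde\phi L_j$. The fields $V_j=\tilde\phi b_j$ are smooth functions of $z$. They are bounded together with all their derivatives, since $\gamma<-2$. Define the matrix $B_j(z)$ by $B_j\eta=\nabla_z(V_j\cdot\eta)$, with $\eta$ held fixed. Then
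\[
\nabla_v(X_j\log F)=HV_j+B_j\eta,\qquad\hat X_j\xi=-B_j\eta,\qquad\hat X_jg=(V_j\cdot\nabla\omega)|\xi|^2-2\omega\,\xi\cdot B_j\eta .
\]
Consequently
\[
\hat X_j^2g=2\omega|B_j\eta|^2+\xi\cdot\Phi_j\xi+\xi\cdot\Phi_j'\xi_*,
\]
where the matrices $\Phi_j(v,w)$, $\Phi'_j(v,w)$ and their derivatives are $O(\omega(v))$. The terms $|B_j\eta|^2$ cancel in \eqref{eq:second}, and we are left with
\[
T_{\rm far}=-2\cF+\sum_j\iint F\big(-4\omega HV_j\cdot B_j\xi+\xi\cdot\Phi_j\xi\big)+\sum_j\iint F\big(4\omega HV_j\cdot B_j\xi_*+\xi\cdot\Phi_j'\xi_*\big).
\]
The first sum is at most $\cF+C\cI$. In the second, write $f_*\xi_*=\nabla f_*$ and integrate by parts in $w$. It becomes $\int f(H:\Theta+\xi\cdot U)\dd v$, where $|\Theta|+|\nabla\Theta|+|U|\le C\omega$. Since $\int fH:\Theta=-\int f(\xi\cdot\Theta\xi+\xi\cdot\dv\Theta)$, this is at most $C\cI$.
\end{proof}

\begin{lemma}\label{lem:near}
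We have $T_{\rm near}\le-\frac14\cN+C\ell^{-1}(\cN+K_\omega)+C\cE$.
\end{lemma}
\begin{proof}
By symmetry, $2T_{\rm near}=\sum_j\Jap{J_g'(F),X_j^2F}$, where $X_j=\phi L_j$ and
\[
g=\omega|\xi|^2+\omega_*|\xi_*|^2=\bar\omega|P|^2+\delta h,\qquad\bar\omega=\frac{\omega+\omega_*}2,\quad\delta=\frac{\omega-\omega_*}2,\quad h=(\xi+\xi_*)\cdot\eta .
\]
Only the region $|z|\le2$ is involved. Below, $\nu>0$ is a small parameter.

\smallskip\noindent\textbf{Step 1: The main terms.}
The operator $\hat L_j$ fixes $v+w$ and $\xi+\xi_*$, and it rotates $z$ and $\eta$:
\[
\hat L_jz=2e_j\times z,\qquad\hat L_j\eta=2e_j\times\eta .
\]
With $Z=n\cdot(\nabla_\xi-\nabla_{\xi_*})$, we have $\hat X_j=\phi\hat L_j-\phi'S_jZ$. The operators $\hat L_j$ and $Z$ commute, and both annihilate $S_j$ and all functions of $|z|$. Therefore
\begin{equation}\label{eq:three}
\sum_j\hat X_j^2g=(\phi')^2|S|^2Z^2g-2\phi\phi'\sum_jS_j\hat L_jZg+\phi^2\sum_j\hat L_j^2g .
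\end{equation}
We compute $Zg=2\bar\omega\,n\cdot\eta+2\delta\,n\cdot(\xi+\xi_*)$ and $Z^2g=4\bar\omega$. By \eqref{eq:phi} and \eqref{eq:RE}, the first integral in \eqref{eq:second} and the first term of \eqref{eq:three} together contribute at most
\begin{equation}\label{eq:mainterms}
-2\cN+10\cR+C\ell^{-1}\cN+C\cI\le-\tfrac{18}{19}\cN+C\ell^{-1}\cN+C\cI .
\end{equation}

Since $\hat L_j(n\cdot\eta)=0$, we have $|\hat L_jZg|\le C\eps\omega|z||P|$. Also $|z||\phi'|\le C|z|^{\gamma/2}$. So the second term of \eqref{eq:three} contributes at most
\begin{equation}\label{eq:cross}
C\iint F\eps\omega|z|\,\phi|\phi'|\,|S||P|\le\nu\cR+C_\nu\cE .
\end{equation}

\smallskip\noindent\textbf{Step 2: A cancellation.}
Consider the last term of \eqref{eq:three}. We have $\hat L_j|P|^2=0$ and $\sum_j\hat L_j^2h=-8h$, so
\[
\sum_j\hat L_j^2g=|P|^2\sum_jL_j^2\bar\omega-h\Big(\sum_jL_j^2\delta+8\delta\Big)+2\sum_j\hat L_j(h\,L_j\delta).
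\]
Moreover,
\[
\sum_jL_j^2\omega=a:\nabla^2\omega-4z\cdot\nabla\omega,\qquad\sum_jL_j^2\omega_*=a:\nabla^2\omega_*+4z\cdot\nabla\omega_* .
\]
By Taylor's formula, the terms of first order in $z$ cancel both in $\sum_jL_j^2\bar\omega$ and in $\sum_jL_j^2\delta+8\delta$. These two expressions are thus $O(\eps^2\omega|z|^2)$, and they contribute at most $C\cE$. To the remaining term we apply \eqref{eq:first}, with $X=L_j$:
\[
\iint F\phi^2\hat L_j(h\,L_j\delta)=-\iint F\phi^2(L_j\delta)\,\nabla_Ph\cdot\nabla S_j-\iint F\phi^2(L_j\delta)\,S_jh .
\]
We have $|L_j\delta|\le C\eps\omega|z|$ and $\phi|\nabla S_j|\le|\nabla(\phi S_j)|+C|\phi'||S|$. By Young's inequality and \eqref{eq:cross}, the first integral on the right is at most $\nu(\cN+\cR)+C_\nu\cE$ in absolute value.

For the second, note that $L_j\delta=\frac12e_j\cdot\big(z\times(\nabla\omega+\nabla\omega_*)\big)$ and $z\times y=z\times y_*$. By \eqref{eq:weight},
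\[
|L_j\delta|\le C\eps^2\omega\,|z\times y| .
\]
Using $|h|\le|\xi|^2+|\xi_*|^2$ and symmetry, we get
\begin{equation}\label{eq:cubic}
\iint F\phi^2|L_j\delta||S_j||h|\le\nu\cR+C_\nu\iint F|\Psi|^2|\xi|^4,\qquad\Psi:=\eps^2\sqrt\omega\,|z|\phi\;z\times y .
\end{equation}

\smallskip\noindent\textbf{Step 3: The quartic term.}
For fixed $w$, the function $\Psi$ is bounded, compactly supported and $H^1$ in $v$, with $|\nabla_v\Psi|^2\le C\eps^2\omega|z|^{\gamma+2}$. Integrating by parts,
\[
\int f|\Psi|^2|\xi|^4\dd v=-\int f\dv\big(|\Psi|^2|\xi|^2\xi\big)\dd v\le C\int f\big(|\Psi|^2|H||\xi|^2+|\Psi||\nabla_v\Psi||\xi|^3\big)\dd v .
\]
By the Cauchy--Schwarz inequality,
\[
\iint F|\Psi|^2|\xi|^4\le C\iint F|\Psi|^2|H|^2+C\cE .
\]
Let $\hat y=y/|y|$. From $H=\hat y\otimes H\hat y+\Pi_yH$ we get $|\Pi_z\hat y||H\hat y|\le|\Pi_zH|+|\Pi_yH|$. Hence
\[
|z\times y|\,|H|\le|z||y|\big(|\Pi_zH|+2|\Pi_yH|\big).
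\]
Since $\eps|y|\le1$ and $|z|^4\phi^2\le C$, it follows that
\[
\iint F|\Psi|^2|H|^2\le C\iint\eps^2\omega F\phi^2|z|^4|\Pi_zH|^2+C\int\eps^4\omega f\tr(Ha(y)H).
\]
The first integral is at most $C\ell^{-2}\cN+C\cE$, by \eqref{eq:hessian} and $|z||\lambda_0|\le|\eta|$. In the second we use $\eps^4\le C\ell^{-1}\Jap v^\gamma$, and the inequality $a(y)\le2\bar A$ from \eqref{eq:barA}. This is the reason for centering the weight at $u$. Altogether,
\begin{equation}\label{eq:quartic}
\iint F|\Psi|^2|\xi|^4\le C\ell^{-1}(\cN+K_\omega)+C\cE .
\end{equation}

Collecting \eqref{eq:mainterms}--\eqref{eq:quartic}, we obtain
\[
2T_{\rm near}\le-\big(\tfrac{18}{19}-C\nu\big)\cN+C_\nu\ell^{-1}(\cN+K_\omega)+C_\nu\cE .
\]
The lemma follows on fixing $\nu$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dissipation}]
By Lemmas \ref{lem:hessian}, \ref{lem:far} and \ref{lem:near}, we can fix $\ell$ so large that
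\[
T_{\rm near}+T_{\rm far}\le-\tfrac18(\cN+\cF)+C\cE\le-c(K_\omega+G_\omega)+C(1+p)\cI .
\]
It remains to account for the motion of $u$. Lemma \ref{lem:moments}, applied to $\chi$ and $\chi v_j$, gives $|u'|\le C(1+p)$. So the term containing $\partial_t\omega=-u'\cdot\nabla\omega$ is at most $C(1+p)\cI$. Now that $\ell$ is fixed, $\omega$ is comparable to $\Jap v^k$, and \eqref{eq:main} follows. If $k=0$, then $\omega=1$, the last two terms of \eqref{eq:three} vanish, and $\cE$ can be replaced by $\cI$.
\end{proof}

\section{Global existence of classical solutions for measure initial data}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By \eqref{eq:scaling}, we may assume that $\mu_0$ has mass one, that $\mu_0(B_1)>\frac34$, and that $B_1$ contains two points of its support. Then $\sigma_1(\mu_0)>0$. If $\mu_0$ is not carried by a line, we may also assume that $B_1$ contains three non-collinear points of the support, so that $\sigma_2(\mu_0)>0$. Below, $s\ge0$ is any exponent with $M_s(\mu_0)<\infty$. The value $s=0$ is always allowed.

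\smallskip\noindent\textbf{Step 1: Approximation.}
Let $\rho_m$ be a radial mollifier supported in $B_{1/m}$, and set
\[
f_0^m=c_m\big(\rho_m*(1_{B_m}\mu_0)+m^{-1}e^{-|v|^2}\big),
\]
where $c_m\to1$ normalizes the mass. Then $\int f_0^m\varphi\to\int\varphi\dd\mu_0$ for every continuous $\varphi=O(\Jap v^s)$. The solutions $f^m$ given by Theorem \ref{thm:GS} are regular. For large $m$ they satisfy the hypotheses of Theorem \ref{thm:decay}, with $\sigma_0$ independent of $m$.

\smallskip\noindent\textbf{Step 2: Uniform estimates.}
Theorem \ref{thm:decay}, \eqref{eq:intp} and \eqref{eq:long} hold uniformly in $m$. Apply Lemma \ref{lem:moments} with
\[
\varphi=W=W_R:=\frac{\Jap v^{s+2}}{R^2+\Jap v^2},
\]
for which $C_0$ is independent of $R$. This gives $\int f^m(t)W_R\le C_T\int f_0^mW_R$ for $t\le T$. Since $\int W_R\dd\mu_0\to0$ as $R\to\infty$,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{m\to\infty}\ \sup_{t\le T}\int_{|v|>R}\Jap v^sf^m(t)\dd v=0 .
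\end{equation}

\smallskip\noindent\textbf{Step 3: Higher regularity.}
Fix $0<\tau<T$. The bounds in this step are uniform in large $m$ and in $t\in[\tau,T]$, and local in $v$. The bound on $i_\gamma$ controls $\sqrt{f^m}$ in $H^1_{\rm loc}$. By the Sobolev and Hardy inequalities, $f^m$ is bounded in $L^3_{\rm loc}$, and $\int_{|z|\le1}f^m_*|z|^{-2}\dd w$ is locally bounded. So the coefficients $A$ and $b$ in \eqref{eq:parabolic} are locally bounded.

By \eqref{eq:tight}, some ball $B_{R_0}$ carries mass at least $\frac12$. By the $L^3$ bound, there is $r>0$ such that the $r$-neighborhood of any line carries mass at most $\frac14$ inside $B_{R_0}$. For a unit vector $e$, the number $|z\times e|$ is the distance from $w$ to the line $v+\R e$. Therefore
\[
A(v)e\cdot e=\int f^m_*|z|^\gamma|z\times e|^2\dd w\ge\tfrac14r^2(|v|+R_0)^\gamma .
\]
Thus \eqref{eq:parabolic} is locally uniformly parabolic with bounded coefficients. The De Giorgi--Nash--Moser estimates \cite[Chapter III]{LSU} give interior H\"older bounds for $f^m$.

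Now split the kernels of $A$ and $\bar c$ using the cutoff $\chi(z)$. The inner parts are finite measures with compact support, so their convolutions with $f^m$ inherit all local H\"older bounds on $\nabla_v^jf^m$. The outer parts are smooth, and their derivatives of order $j$ are $O(\Jap z^{-j})$. Their convolutions with $f^m$ have bounded $v$-derivatives of every order. These derivatives are Lipschitz in $t$, by Lemma \ref{lem:moments} and the bound on $p$. We can therefore apply the interior Schauder estimates \cite[Chapter IV]{LSU} repeatedly to the nondivergence form of \eqref{eq:parabolic} and to its $v$-derivatives. This gives interior H\"older bounds on $\nabla_v^jf^m$ and $\partial_t\nabla_v^jf^m$ for every $j$.

\smallskip\noindent\textbf{Step 4: Passing to the limit.}
Along a subsequence, $f^m$ converges to a function $f\ge0$, locally uniformly on $(0,\infty)\times\R^3$ together with the derivatives just listed. By \eqref{eq:tight}, $\Jap v^sf^m(t)\to\Jap v^sf(t)$ in $L^1$ for every $t>0$. So the coefficients converge, $f$ solves \eqref{eq:landau}, and the stated conservation laws hold. Since $\bar c\ge0$ and $f(t)$ has mass one, the strong maximum principle gives $f>0$. The bounds of Theorem \ref{thm:decay} pass to the limit by Fatou's lemma.

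\smallskip\noindent\textbf{Step 5: The initial data.}
Let $\varphi\in C_c^2(\R^3)$. Lemma \ref{lem:moments} and \eqref{eq:intp} give $|\int f^m(t)\varphi-\int f_0^m\varphi|\le C_\varphi t^\kappa$ for $t\le t_0$. In the limit,
\[
\Big|\int f(t)\varphi\dd v-\int\varphi\dd\mu_0\Big|\le C_\varphi t^\kappa .
\]
Since $f(t)$ and $\mu_0$ have the same mass, the convergence extends to all bounded continuous $\varphi$.
\end{proof}

\appendix
\section{A proof of Proposition \ref{prop:sharp}}
We keep the approximations $f^m$ of Section \ref{sec:existence}.

\begin{proof}[Proof of {\rm(i)}]
Let $v_1,\dots,v_N$ be the atoms of $\mu_0$. Choose $r\le1$ such that the balls $B_{2r}(v_l)$ have disjoint closures. Let $\varphi$ be smooth, equal to $|v-v_l|^2$ on $B_{2r}(v_l)$, positive elsewhere, and constant outside a compact set.

Consider the factor multiplying $F$ in \eqref{eq:weak}. It is bounded if $|z|>r$. It vanishes if $|z|\le r$ and $v\in B_r(v_l)$ for some $l$. For all other pairs it is at most $C|z|^{\gamma+2}\Jap v^{-2}\varphi(v)$. Thus
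\[
\partial_t\int f^m\varphi\le C+Cp\int f^m\varphi .
\]
Since $\int f_0^m\varphi\to0$, Gr\"onwall's inequality and \eqref{eq:intp} give $\int f(t)\varphi\le Ct$ for small $t$. With $\zeta=\chi((v-v_1)/r)$,
\[
3\int\zeta f(t)=-\int(v-v_1)\cdot\nabla(\zeta f(t))\le Ct^{1/2}\big(1+i_k(f(t))\big)^{1/2}.
\]
The left side tends to $3\mu_0(\{v_1\})>0$, which proves (i).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The idea is that radial diffusion at speed $|v|$ acts only on the length scale $|v|^{\gamma/2}$. Let $y(v)$ be a smooth radial function, nondecreasing in $|v|$, constant on $B_1$, and equal to $|v|^{1-\gamma/2}$ outside $B_2$. For $j\ge2$, put $R_j=2^j$, $y_j=R_j^{1-\gamma/2}$ and $m_j=R_j^{-s}$. The shells $\{|y-y_j|\le1\}$ are disjoint, and their volumes are bounded below. Choose uniformly bounded smooth radial probability densities $g_j$ supported in these shells, and set
\[
f_0=\sum_{j\ge2}m_jg_j.
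\]
Then $f_0$ is smooth and bounded, and $M_{s'}(f_0)<\infty$ for $s'<s$. We undo the normalization of Section \ref{sec:existence}. The solutions $f^m$ are radial by uniqueness, and their mass and energy are uniformly bounded.

We claim that, with $\hat v=v/|v|$, their coefficients satisfy
\begin{equation}\label{eq:radial}
A\hat v\cdot\hat v\le C|v|^\gamma,\qquad\tr A\le C|v|^{\gamma+2},\qquad|b|\le C|v|^{\gamma+1}\qquad\text{for }|v|\ge1 .
\end{equation}
The region $|w|\le|v|/2$ satisfies these bounds, because there $|z|\approx|v|$ and $|z\times\hat v|\le|w|$. The region $|w|\ge|v|/2$ has mass at most $C|v|^{-2}$. It is therefore enough to show that, on each sphere $|w|=\rho\ge|v|/2$, the averages of $|z|^{\gamma+2}$ and $|z|^\gamma|z\cdot\hat v|$ are at most $C|v|^{\gamma+2}$ and $C|v|^{\gamma+1}$. (Note that $b$ is parallel to $v$.) This is clear if $\rho\ge2|v|$. Otherwise, use that the average of $\psi(|z|)$ is
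\[
\frac1{2\rho|v|}\int_{||v|-\rho|}^{|v|+\rho}\psi(r)\,r\dd r,\qquad\text{and that}\qquad z\cdot\hat v=\frac{|z|^2+|v|^2-\rho^2}{2|v|}.
\]
The first bound is then immediate. The second follows from $d\int_d^\infty r^{\gamma+1}\dd r=Cd^{\gamma+3}\le C|v|^{\gamma+3}$, where $d=||v|-\rho|$. This proves \eqref{eq:radial}.

For $N\ge1$, let $x_j=(y-y_j)/N$. We have $\partial_t\int f^m\varphi=\int f^m(A:\nabla^2\varphi+2b\cdot\nabla\varphi)$. By \eqref{eq:radial} and $\gamma<-2$,
\begin{equation}\label{eq:slow}
\Big|\partial_t\int f^m\psi(x_j)\Big|\le\frac CN\int f^m\,(|\psi'|+|\psi''|)(x_j),
\end{equation}
with $C$ independent of $j$, $m$ and $N$. Let $W(x)=e^{-\Jap x}$ and $\Psi(x)=xe^{-x^2}$. The first three derivatives of $W$ and $\Psi$, and $\Psi$ itself, are $O(W)$.

Fix $t>0$, and then fix $N$ large. Outside the annulus $\{\frac34R_j\le|v|\le\frac32R_j\}$ we have
\begin{equation}\label{eq:small}
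W(x_j)\le e^{-cR_j^2/N}=o(m_j)\qquad\text{as }j\to\infty .
\end{equation}
So for large $j$ we have $\int f_0W(x_j)\le m_j$ and $\int f_0\Psi'(x_j)\ge m_j/2$. Apply \eqref{eq:slow} with $\psi=W$ and then with $\psi=\Psi'$, and let $m\to\infty$. If $N$ was chosen large enough in terms of $t$, then
\[
\int f(t)W(x_j)\le2m_j,\qquad\int f(t)\Psi'(x_j)\ge m_j/4 .
\]
Let $V$ be a smooth vector field equal to $N\hat v/|\nabla y|$ outside $B_2$. There we have $\Psi'(x_j)=V\cdot\nabla[\Psi(x_j)]$. Also $|V|\le C\Jap v^{\gamma/2}$, and $\dv V\to0$ at infinity. Integrating by parts and using \eqref{eq:small},
\[
\frac{m_j}4\le C\int W(x_j)\Jap v^{\gamma/2}f|\xi|+o(m_j)\le Cm_j^{1/2}\Big(\int W(x_j)\Jap v^\gamma f|\xi|^2\Big)^{1/2}+o(m_j).
\]
Hence $R_j^s\int W(x_j)\Jap v^\gamma f|\xi|^2\ge c>0$ for all large $j$. By \eqref{eq:small}, $\sum_jR_j^sW(x_j)\le C\Jap v^s$. Summing over $j$ gives $i_{s+\gamma}(f(t))=\infty$.
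\end{proof}

\end{document}
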